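\documentclass{article}

\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title{Equiangular Lines and the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balla, Dr\"axler, Keevash and Sudakov proved that, for a fixed angle $\theta$ and large $n$, the maximum number of lines in $\R^n$ with common angle $\theta$ is $2n-2$ if $\theta=\arccos\frac13$ and at most $1.93n$ otherwise. We give a short, self-contained proof of both assertions, with $\frac74(n+1)$ in place of $1.93n$. It needs no Ramsey theory, no projections, no list of forbidden subgraphs and no theorem on second eigenvalue multiplicities. By the pigeonhole principle, any small subset of the lines can be oriented so that few inner products are negative. These orientations are unique up to sign, and so they fit together.
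\end{abstract}

\section{Introduction}

Lines through the origin of $\R^n$ are \emph{equiangular} when the angle between two of them does not depend on which two are chosen. Gerzon (see \cite{LS73}) showed that there can be at most $\binom{n+1}{2}$ such lines, and a construction of de Caen \cite{dC00} shows that the quadratic order is correct. The angle in this construction tends to $\pi/2$ as $n$ grows.

In 1973, Lemmens and Seidel \cite{LS73} asked what happens when the angle is prescribed. Write $N_\alpha(n)$ for the largest number of lines in $\R^n$ with common angle $\arccos\alpha$. They proved that $N_{1/3}(n)=2n-2$ for $n\ge15$, and Neumaier \cite{N89} later found $N_{1/5}(n)$ for large $n$. Bukh \cite{B16} showed that $N_\alpha(n)$ grows linearly for every fixed $\alpha$. Balla, Dr\"axler, Keevash and Sudakov \cite[Theorem 1.1]{BDKS18} then discovered that $\alpha=\frac13$ is the unique best choice: every other fixed $\alpha$ satisfies $N_\alpha(n)\le1.93n$ for large $n$. Jiang and Polyanskii \cite{JP20} lowered this bound to $\frac32n+O(1)$, and Jiang, Tidor, Yao, Zhang and Zhao \cite{JTYZZ21} determined the limit of $N_\alpha(n)/n$ for all $\alpha$.

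Our aim is a simple proof of the theorem of Balla, Dr\"axler, Keevash and Sudakov. We obtain it in the following form, which contains theirs because $\frac74(n+1)<1.93n$ for $n\ge10$.

\begin{theorem}\label{t main}
Let $\alpha\in(0,1)$ and let $n$ be large enough in terms of $\alpha$. If $\alpha=\frac13$, then $N_\alpha(n)=2n-2$. If $\alpha\ne\frac13$, then $N_\alpha(n)\le\frac74(n+1)$.
\end{theorem}

The known proofs of the bound $1.93n$ have two stages. In the first, one picks a unit vector on each line so that the graph of negative inner products is sparse. In \cite{BDKS18,JP20,JTYZZ21}, and in the streamlined account of Zhao \cite{Z24}, this is done by excluding large cliques, finding a large independent set by Ramsey's theorem, and analysing how the other vertices attach to it. Balla \cite{B21} replaced Ramsey's theorem by inequalities obtained from orthogonal projection of matrices, see also \cite{BB24}. In the second stage, one bounds the rank of the Gram matrix from below. This is done either by an Alon--Boppana type theorem, supplemented by forbidden subgraphs for the larger values of $\alpha$ \cite{BDKS18,JP20}, or by a theorem on the multiplicity of the second eigenvalue of a graph \cite{JTYZZ21,BB24}. The exact value at $\alpha=\frac13$ is quoted in \cite{BDKS18} from \cite{LS73}; other proofs of it appear in \cite{JTYZZ21,GL25}.

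We carry out the first stage by pigeonholing and gluing, an argument which is, to our knowledge, new. It uses positive semidefiniteness just once, and it directly bounds the largest eigenvalue of every small subgraph, with no exceptional vertices and no error term. The second stage then reduces to counting common neighbours, and the exact value $2n-2$ is read off from a matching.

Section~\ref{s lines} contains the whole proof, with the sources of its older ingredients indicated as they occur. In Section~\ref{s remarks} we discuss how large $n$ has to be and the limits of the method.

\subsection*{Notation}

We write $I$ for the identity matrix and $J$ for the all-ones matrix. For a graph $G$, we write $d_v$ for the degree of a vertex $v$, $G[S]$ for the subgraph induced on $S$, and $\lambda_1(G)$ for the largest eigenvalue of the adjacency matrix. As this matrix is symmetric with non-negative entries, $\lambda_1(G)$ is its operator norm and does not increase on passing to a subgraph. A star with $r$ leaves has $\lambda_1=\sqrt r$, so all degrees in $G$ are at most $\lambda_1(G)^2$. A \emph{matching} is a graph of maximum degree at most $1$.

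\section{Equiangular lines}\label{s lines}

Throughout this section, $V$ is a set of $m$ lines in $\R^n$ with common angle $\arccos\alpha$, and
\[
\lambda=\frac{1-\alpha}{2\alpha}>0.
\]
An \emph{orientation} of a non-empty set $S\subseteq V$ is a choice of a unit vector on each line of $S$. Its \emph{graph} has vertex set $S$, two lines being adjacent when their vectors have inner product $-\alpha$. Negating the vectors on a subset $X\subseteq S$ interchanges edges and non-edges between $X$ and $S\setminus X$ and changes nothing else. This is the \emph{switching} operation of van Lint and Seidel \cite{vLS66}.

If the graph of an orientation of $V$ has adjacency matrix $A$, then the Gram matrix of the chosen vectors is $2\alpha M$, where
\begin{equation}\label{e gram}
M=\lambda I-A+\tfrac12J.
\end{equation}
Hence $M$ is positive semidefinite and $\rk M\le n$. Conversely, if the matrix \eqref{e gram} of some graph has these two properties, then $2\alpha M$ is the Gram matrix of unit vectors in $\R^n$ with pairwise inner products $\pm\alpha$.

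The plan is to orient $V$ so that all small subgraphs have largest eigenvalue at most $\lambda$. If $\lambda^2<2$, the graph is then a matching. If $\lambda^2\ge2$, its average degree is at most $\frac34\lambda^2$, which forces $M$ to have large rank.

Let us first compute the rank for matchings when $\alpha=\frac13$, that is, $\lambda=1$. This will give both the lower and the upper bound for this angle, as in \cite[Section 3]{JTYZZ21}. For a matching with $m$ vertices and $h$ edges, we have
\[
z^\intercal Mz=\sum_{uv\text{ an edge}}(z_u-z_v)^2+\sum_{v\text{ isolated}}z_v^2+\frac12\Bigl(\sum_v z_v\Bigr)^2 .
\]
Thus $M$ is positive semidefinite, and its kernel consists of the vectors which are constant on each edge, vanish at the isolated vertices and have sum zero. It follows that
\begin{equation}\label{e matching}
\rk M=m-\max(h-1,0).
\end{equation}
For $n\ge2$, a perfect matching on $2n-2$ vertices therefore gives rank $n$. So $N_{1/3}(n)\ge2n-2$, and this is the construction of Lemmens and Seidel \cite{LS73}.

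\subsection{Good orientations}

\begin{definition}
An orientation is \emph{good} if its graph $H$ satisfies $\lambda_1(H)\le\lambda$.
\end{definition}

The graph of a good orientation has all degrees at most $\lambda^2$. A good orientation stays good if we restrict it to a subset, or if we negate all of its vectors.

We first show that small sets have good orientations. The test vector below is a variant of one in \cite[Section 5]{JTYZZ21}, where the role of $T$ is played by an independent set supplied by Ramsey's theorem. Edges inside $T$ only help the inequality, however, so the pigeonhole principle is enough.

\begin{lemma}\label{l existence}
Let $s$ be a positive integer. If $m$ is large enough in terms of $\alpha$ and $s$, then every non-empty $S\subseteq V$ with $|S|\le s$ has a good orientation.
\end{lemma}

\begin{proof}
Orient $V$ arbitrarily, and classify the vectors outside $S$ by the signs of their inner products with the vectors of $S$. There are at most $2^s$ classes, so some class $T$ has $|T|\ge(m-s)/2^s$. Each vertex of $S$ is adjacent to all of $T$ or to none of it. Negate the vectors of the first kind. In the resulting graph $G$ there are no edges between $S$ and $T$.

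Let $x\in\R^S$ be a unit eigenvector for $\mu=\lambda_1(G[S])$ and let $\sigma$ be the sum of its entries, so that $\sigma^2\le s$ by Cauchy--Schwarz. Define $z\in\R^V$ to equal $x$ on $S$, the constant $-\sigma/|T|$ on $T$, and $0$ elsewhere. Then $Jz=0$. Moreover, $z^\intercal Az\ge\mu$, since the edges inside $S$ contribute $\mu$ and those inside $T$ contribute a non-negative amount. By \eqref{e gram},
\[
0\le z^\intercal Mz\le\lambda\Bigl(1+\frac{\sigma^2}{|T|}\Bigr)-\mu,
\qquad\text{so}\qquad
\mu\le\lambda+\frac{\lambda s2^s}{m-s}.
\]
There are only finitely many graphs on at most $s$ vertices, so for some $\varepsilon=\varepsilon(\alpha,s)>0$ none of them has its largest eigenvalue in $(\lambda,\lambda+\varepsilon]$. Hence $\mu\le\lambda$ once $m$ is large enough.
\end{proof}

This orientation seems to depend on the choice of $T$. The next lemma shows that, unless $S$ is very small, only its overall sign does.

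\begin{lemma}\label{l uniqueness}
If $|S|>4\lambda^2$, then any two good orientations of $S$ are equal or opposite.
\end{lemma}

\begin{proof}
Otherwise, the lines on which they agree and the lines on which they differ split $S$ into two non-empty parts. Let $v$ lie in a part of size at most $|S|/2$. Every vertex of the other part is adjacent to $v$ in exactly one of the two graphs. Since $v$ has degree at most $\lambda^2$ in each graph, we get $|S|/2\le2\lambda^2$, a contradiction.
\end{proof}

Uniqueness lets us glue the good orientations of small sets together.

\begin{lemma}\label{l gluing}
Let $k$ be a positive integer. If $m$ is large enough in terms of $\alpha$ and $k$, then $V$ has an orientation which is good on every non-empty set of at most $k$ lines.
\end{lemma}

\begin{proof}
Choose $B\subseteq V$ with $|B|=\lfloor4\lambda^2\rfloor+1$. Apply Lemma~\ref{l existence} with $s=|B|+k$, and fix a good orientation $\omega$ of $B$. For every $S\subseteq V$ with $|S|\le k$, there is exactly one good orientation $\omega_S$ of $B\cup S$ extending $\omega$. Indeed, by Lemmas~\ref{l existence} and~\ref{l uniqueness}, the set $B\cup S$ has exactly two good orientations, they are opposite, and their restrictions to $B$ are $\omega$ and $-\omega$.

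Now orient each line $v\in V$ as it is oriented in $\omega_{\{v\}}$. If $v\in S$ and $|S|\le k$, then the restriction of $\omega_S$ to $B\cup\{v\}$ is good and extends $\omega$, so it equals $\omega_{\{v\}}$. Our orientation therefore agrees with $\omega_S$ on $S$, and so it is good on $S$.
\end{proof}

\subsection{Spectral estimates}

As in \cite{BDKS18}, we pass from the eigenvalues of small subgraphs to the average degree, and from there to the rank. The first step is an estimate of Alon--Boppana type. Such estimates are known for balls of any radius \cite{J19,JP20}, but we only need radius $2$, where a direct count suffices.

\begin{lemma}\label{l average}
Let $G$ be a graph on $m$ vertices with average degree $d$. Suppose that, for every vertex $v$, the subgraph $H_v$ induced on the vertices within distance $2$ of $v$ satisfies $\lambda_1(H_v)\le\lambda$. Then $d\le(\lambda^2+1)/2$.
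\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of $G$ and let $e_v$ be the standard basis vector at $v$. The vector $Ae_v$ is supported on the neighbours of $v$, so $A$ acts on it just as the adjacency matrix of $H_v$ does. Hence $\norm{A^2e_v}^2\le\lambda^2\norm{Ae_v}^2=\lambda^2d_v$.

The entry $(A^2)_{uv}$ counts the common neighbours of $u$ and $v$. So the diagonal entries of $A^2$ are the degrees, and the off-diagonal entries are integers with sum $\sum_w d_w(d_w-1)$. Since $a^2\ge a$ for every integer $a$, summing over $v$ gives
\[
\lambda^2md\ \ge\ \sum_{u,v}\bigl((A^2)_{uv}\bigr)^2\ \ge\ \sum_v d_v^2+\sum_w d_w(d_w-1)\ \ge\ 2md^2-md,
\]
where the last step uses $\sum_v d_v^2\ge md^2$. Thus $d=0$ or $2d-1\le\lambda^2$.
\end{proof}

The second step is the classical trace bound on the rank, applied in the same way as in \cite[Section 2.2]{BDKS18}.

\begin{lemma}\label{l rank}
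If the graph of some orientation of $V$ has average degree $d$, then $m\le(1+d/\lambda^2)(n+1)$.
\end{lemma}

\begin{proof}
The symmetric matrix $Q=\lambda I-A=M-\frac12J$ has at most $n+1$ non-zero eigenvalues. Applying Cauchy--Schwarz to them, we find
\[
\lambda^2m^2=(\tr Q)^2\le(n+1)\tr(Q^2)=(n+1)\,m(\lambda^2+d). \qedhere
\]
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{t main}]
We have seen that $N_{1/3}(n)\ge2n-2$, so it remains to bound $m=|V|$ from above. We may assume that $m>n\ge2$, and in particular that $m$ is large in terms of $\alpha$.

Put $D=\lfloor\lambda^2\rfloor$ and $k=D^2+2$, and let $G$ be the graph of the orientation given by Lemma~\ref{l gluing}. A vertex together with $D+1>\lambda^2$ of its neighbours would form a set of at most $k$ lines on which the orientation is not good. Hence $G$ has maximum degree at most $D$.

\medskip
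\textbf{Case 1, $\lambda^2\ge2$.} Here $\alpha\ne\frac13$. At most $1+D+D(D-1)<k$ vertices lie within distance $2$ of any given vertex, so Lemma~\ref{l average} applies to $G$ and gives $d\le(\lambda^2+1)/2\le\frac34\lambda^2$. By Lemma~\ref{l rank}, $m\le\frac74(n+1)$.

\medskip
\textbf{Case 2, $\lambda^2<2$.} Here $D\le1$, so $G$ is a matching and its eigenvalues lie in $\{-1,0,1\}$. If $\alpha\ne\frac13$, then $\lambda$ is none of these, so $\lambda I-A$ is invertible and
\[
m=\rk\bigl(M-\tfrac12J\bigr)\le n+1.
\]
If $\alpha=\frac13$, then \eqref{e matching} applies with $h\le m/2$ and gives $n\ge\rk M\ge m/2+1$, that is, $m\le2n-2$.
\end{proof}

\section{Concluding remarks}\label{s remarks}

The finiteness argument in Lemma~\ref{l existence} can be avoided if one wants an explicit threshold for $n$. Put $\rho=1.1\lambda$ and call an orientation good when $\lambda_1\le\rho$. Lemma~\ref{l existence} then holds as soon as $m\ge s+10s2^s$. Replace $\lambda$ by $\rho$ in Lemmas~\ref{l uniqueness}--\ref{l average}, in the definition of $D$ and in the division into cases. Case~1 now gives $m\le(1+\frac34\cdot1.21)(n+1)$, which is at most $1.93n$ for $n\ge85$, and Case~2 is unchanged. As $s=O(\alpha^{-4})$, this proves the theorem of \cite{BDKS18} for all $n\ge2^{C/\alpha^4}$, with $C$ an absolute constant. In this respect the method of Balla \cite{B21} is much stronger, since it gives linear bounds when $n$ is only polynomial in $1/\alpha$.

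The constant $\frac74$ is not optimal, the correct value being $\frac32$ \cite{JP20}. Lemma~\ref{l gluing} can nevertheless be used for the sharper results. It shows that every sufficiently large set of lines with common angle $\arccos\alpha$ has an orientation whose graph has maximum degree at most $\lambda^2$. This implies the switching theorem \cite[Theorem 2.1]{JTYZZ21}, one of the two main ingredients in the determination of $\lim N_\alpha(n)/n$.

Finally, our argument relies on the freedom to negate vectors. It therefore does not apply to the more general spherical codes which are also studied in \cite{BDKS18}.

\end{document}
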